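\documentclass[journal, onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\allowdisplaybreaks

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\EG}{\mathsf{E}_{\mathcal G}}
\newcommand{\hp}{\hat p}
\newcommand{\hl}{\hat\lambda}
\newcommand{\Mfar}{M_{\mathrm{far}}}
\newcommand{\Madj}{M_{\mathrm{adj}}}
\newcommand{\len}{\mathrm{len}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Noisy Sorting up to a Linear Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sorting $n$ elements with pairwise comparisons whose outcomes are flipped independently with a fixed probability $p$. The number of comparisons required has been known to within $o(n\log n)$. We determine it to within $O(n)$. Let $I=1-H(p)$ and $D=D(p\|1-p)$. The smallest expected number of comparisons that achieves error probability $\delta$ is
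\[
(1-\delta)\Big[\Big(\frac1I+\frac1D\Big)n\log n+\frac nD\log\max\Big\{\frac1\delta,\log n\Big\}\Big]+O(n),
\]
uniformly in $\delta\ge 2^{-n^{c_0}}$, for a constant $c_0>0$. For fixed-length algorithms and any fixed $\delta\in(0,1)$, the answer is $(1/I+1/D)\,n\log n+O(n)$. Thus, at a constant error probability, a term of order $n\log\log n$ is present for variable-length algorithms and absent for fixed-length ones, and the latter obey a strong converse. Our algorithms do not know $p$, while our converse allows it to be known. The main step of the converse shows that the comparisons between non-consecutive elements must, on their own, supply all but $O(n)$ bits of the ordering.
\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of sorting $n$ elements by comparisons is known quite precisely: at least $\log n!$ queries are needed, and merge sort comes within $O(n)$ of this bound~\cite{Knuth}. The picture is coarser when each answer is flipped independently with probability $p\in(0,1/2)$. Write
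\[
\lambda\triangleq\frac{1-p}{p},\qquad I\triangleq 1-H(p),\qquad D\triangleq D(p\|1-p)=(1-2p)\log\lambda .
\]
Wang, Ghaddar, Zhu and Wang~\cite{WGZW} defined the \emph{noisy sorting capacity} $C(p)$ as the largest ratio of $n\log n$ to the expected number of queries that is compatible with a vanishing error probability. They proved $I/2\le C(p)\le I$ for unknown $p$. For known $p$, Gu and Xu~\cite{GX} showed that $(1\pm o(1))L$ queries are necessary and sufficient, where
\begin{equation}\label{eq:L}
L\triangleq\Big(\frac1I+\frac1D\Big)n\log n .
\end{equation}
What is hidden in the $o(1)$, and how does it depend on the error probability?

The two terms of~\eqref{eq:L} correspond to two tasks. The first is to learn $\log n!$ bits at a rate of $I$ bits per query. The second is to confirm each of the $n-1$ consecutive pairs with error probability about $1/n$. The direct ways of making this precise lose $n\log\log n$ queries in each direction. An algorithm that first places each element roughly, with error probability $1/\log n$, spends on the order of $\log\log n$ extra queries per element. A converse has to separate the two tasks, for instance by telling an observer which queries involve consecutive elements, and pointing to one of the $\Theta(\log n)$ queries of an element takes $\log\log n$ bits. We show that both losses can be avoided.

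\subsection{Related Work}
Feige, Raghavan, Peleg and Upfal~\cite{FRPU} showed that $O(n\log(n/\delta))$ noisy queries suffice for error probability $\delta$. Zhu, Wang, Ghaddar, Jiao and Wang~\cite{ZWGJW} determined the joint dependence on $n$, $\delta$ and $p$ for variable-length algorithms, up to a constant factor. The closest work is that of Gu and Xu~\cite{GX}, to whom the leading term~\eqref{eq:L} is due. Their bounds concern error probability $o(1)$ and have remainder $o(n\log n)$. Their algorithm distributes the elements among buckets by noisy binary search and finishes each bucket with sequential tests. Their converse uses a genie to separate the queries inside groups of $\log n$ consecutive elements from the other queries. We keep both of these divisions of labor, but carry them out differently.

Our algorithm borrows several tools. We estimate $p$ beforehand as in~\cite{WGZW}. We search by querying near the posterior median, following Horstein~\cite{Horstein} and Burnashev and Zigangirov~\cite{BZ}; geometric contraction of the posterior under this rule was studied in~\cite{WFH}. We also use oversampled pivots~\cite{FM}, Wald's sequential test~\cite{Wald}, and merging whose cost adapts to the number of interleaved runs~\cite{CLP}.

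There is a parallel with variable-length feedback codes. In that setting, Polyanskiy, Poor and Verd\'u~\cite{PPV} obtained a factor $1-\delta$ by giving up at the start with a suitable probability, a device that we also use. Yavas~\cite{Yavas} recently identified the second-order term, which contains a maximum like the one in our formula. We do not use these results in our proofs.

\subsection{Main Contributions}
We reduce the remainder in the query complexity of noisy sorting from $o(n\log n)$ to $O(n)$, in both directions. For variable-length algorithms the result covers all error probabilities from $2^{-n^{c_0}}$ to $1$. For fixed-length algorithms it covers every constant error probability, and it includes a strong converse. The algorithms are universal, so the capacity in the unknown-$p$ setting of~\cite{WGZW} equals $(1/I+1/D)^{-1}$, and ignorance of $p$ costs only $O(n)$ queries.

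The achievability proof has two parts. All elements descend through a tree of pivots and carry their posteriors with them, without ever stopping to confirm a decision. The resulting list is then repaired by a procedure that spends only $O(n)$ queries beyond the unavoidable tests of consecutive pairs. The converse rests on a way of pointing out the queries between consecutive elements with $O(1)$ bits per element. The reason this is possible is that an element is almost never compared with a very close element before it has been compared with many moderately close ones.

\subsection{Paper Organization and Notation}
Section~\ref{sec:formulation} gives the model and the theorems. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:conclusion} lists some open questions. The lemmas are proved in the Appendix.

Notation: Logarithms are to base $2$, and $x^+=\max\{x,0\}$. As in~\cite{WGZW}, $p$ is bounded away from $0$ and $1/2$: we fix $\eta\in(0,1/4)$ and assume $p\in[\eta,1/2-\eta]$. All constants, including those in $O(\cdot)$, depend only on $\eta$, and $n$ is large in terms of $\eta$. The letter $c$ denotes a positive constant that may change from line to line.

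\section{Problem Formulation and Main Results}\label{sec:formulation}

\subsection{Noisy Sorting Problem}
Elements labeled $1,\dots,n$ have an unknown total order $\Pi$. At time $t$ an agent names two elements $u,v$ and receives $\mathbf 1\{u\text{ precedes }v\}\oplus Z_t$, where the $Z_t$ are i.i.d.\ $\mathrm{Bern}(p)$. The \emph{span} of a pair is the difference between the ranks of its members. A pair is \emph{adjacent} if its span is $1$, and \emph{far} otherwise.

\begin{definition}
A \emph{noisy sorting code} is an adaptive, possibly randomized, rule that chooses queries, stops after an almost surely finite number $M$ of them, and outputs an order $\hat\Pi$. It is \emph{fixed-length} if $M$ is a constant. It is \emph{universal} if it depends on $p$ only through $\eta$ and, in the fixed-length case, through the prescribed length.
\end{definition}

\begin{definition}
Among codes whose error probability is at most $\delta$ for every order, $M^*(n,\delta)$ is the infimum of the worst-case value of $\E[M]$, and $M^*_{\mathrm f}(n,\delta)$ is the least length of a fixed-length code. These codes may depend on $p$.
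\end{definition}

\begin{remark}
A code may begin by relabeling the elements at random, which turns its average performance into its worst-case performance. We therefore take $\Pi$ to be uniform throughout.
\end{remark}

\subsection{Main Results}
The first two theorems describe the fundamental limits.

\begin{theorem}[Variable-length codes]\label{thm:vl}
There is a constant $c_0>0$ such that, uniformly in $2^{-n^{c_0}}\le\delta<1$,
\[
M^*(n,\delta)=(1-\delta)\Big[L+\frac nD\log\max\Big\{\frac1\delta,\log n\Big\}\Big]+O(n).
\]
The upper bound is attained by a universal code.
\end{theorem}

For $\delta\le1/\log n$ in this range, the formula reads $\frac{n\log n}{I}+\frac{n\log(n/\delta)}{D}+O(n)$. For constant $\delta$, the second-order term is $\frac{1-\delta}{D}\,n\log\log n$.

\begin{theorem}[Fixed-length codes]\label{thm:fl}
Uniformly in $1/n\le\delta<1$,
\[
L-O\Big(\frac n{1-\delta}\Big)\le M^*_{\mathrm f}(n,\delta)\le L+O\Big(\frac n\delta\Big).
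\]
The upper bound is attained by a universal code.
\end{theorem}

Taking $\delta=1/\sqrt{\log n}$ shows that universal fixed-length codes attain the capacity $(1/I+1/D)^{-1}$. At any fixed rate above capacity, a fixed-length code succeeds with probability $O(1/\log n)$. Both theorems follow from the next two, which control $M$ and not only its mean.

\begin{theorem}[Achievability]\label{thm:ach}
For $2^{-n^{c_0}}\le\delta\le1/2$, there is a universal code with error probability at most $\delta$ and
\[
\E\Big[\Big(M-L-\frac nD\log\frac1\delta\Big)^+\Big]=O(n).
\]
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
Consider any code, and let $\rho$ be the conditional probability that $\hat\Pi=\Pi$ given the answers and the code's random choices. For $2^{-n}\le\kappa\le1$, put
\[
f_\kappa(\rho)\triangleq L+\frac nD\log\frac{\rho}{1-\rho+\kappa}.
\]
Then $\E\big[\rho\,(f_\kappa(\rho)-M)^+\big]=O(n)$.
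\end{theorem}

\subsection{Detour: Random Walks Driven by the Noise}
We use two standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The \emph{tally} of a pair is the number of correct answers on it minus the number of incorrect ones. If the pair is queried indefinitely, its tally ever reaches $-k$ with probability $\lambda^{-k}$. The time it takes to reach $+k$ has mean $k/(1-2p)$ and variance $O(k)$.
\item Suppose that some queries are selected, and that the selection of query $t$ may depend on $\Pi$ and on the past but not on $Z_t$. For bounded $\varphi$, the sum of $\varphi(Z_t)-\E[\varphi(Z_1)]$ over the first $k$ selected queries is a martingale in $k$. By Doob's inequality, its largest absolute value over $k\le N$ has expectation $O(\sqrt N)$.
\end{enumerate}

\section{Proof of Achievability Results}\label{sec:ach}

The code first queries one pair $n$ times. Let $\hp$ be the frequency of the minority answer, clipped to $[\eta,1/2-\eta]$, and let $\hl=(1-\hp)/\hp$. These answers are not used again, and $\hp$ is independent of $\Pi$. By Hoeffding's inequality,
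\begin{equation}\label{eq:est}
|\hp-p|\le n^{-1/3}
\end{equation}
except with probability $2e^{-2n^{1/3}}$. In Lemmas~\ref{lem:rough} and~\ref{lem:repair} we condition on a value of $\hp$ that satisfies~\eqref{eq:est}.

\subsection{Achievability: Rough Sorting}\label{sec:rough}
\emph{\textbf{The Tree:}} Define
\[
n_0=n,\qquad r_j=\lfloor\sqrt{n_j}\rfloor,\qquad n_{j+1}=n_j/r_j,\qquad h_j=\lceil\log n_j\rceil,\qquad \epsilon_j=h_j^{-3},
\]
and let $J$ be the first index with $n_J<256$. For $j<J$ we have $\sqrt{n_j}\le n_{j+1}\le2\sqrt{n_j}$, so $\log n_j$ decreases geometrically. Consequently, for every $c>0$,
\begin{equation}\label{eq:sums}
\sum_{j\le J}\frac1{h_j}=O(1),\qquad \sum_{j\le J}h_j^3n_j^{-c}=O(1),\qquad \sum_{i\le j}n_i^{-c}=O(n_j^{-c}).
\end{equation}
Take an ordered tree of depth $J+1$ in which each node of depth $j\le J$ has $r_j$ children. It has $n/n_j$ nodes at depth $j$. A node of depth $j$ will be given $r_j-1$ elements as its \emph{pivots}. The \emph{cell} of the root is the whole order, and the pivots of a node cut its cell into open intervals, which are the cells of its children. Each cell is thus delimited by at most two pivots of ancestors.

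A \emph{careful sort at depth $j$} is a merge sort in which each comparison is decided by the majority of $2h_j^2+1$ queries. On $O(n_j^2)$ elements, it uses $O(h_j^3)$ queries per element and fails with probability $O(1/n_j)$.

\emph{\textbf{The Procedure:}} Carefully sort, at depth $0$, the $h_0r_0-1$ elements with the smallest labels, and make every $h_0$th one a pivot of the root. The remaining elements form the set $A_{\mathrm{root}}$. Each of them carries a probability vector $w$ of \emph{weights} on the children of the root, initially uniform. Then, for $j=0,\dots,J-1$ in turn, process each node $\nu$ of depth $j$ whose set $A_\nu$ is nonempty, as follows.
\begin{enumerate}[leftmargin=*]
\item If $|A_\nu|>n_j^2$, call $\nu$ \emph{overloaded} and skip the remaining steps.
\item Sample each element of $A_\nu$ independently with probability $n_j^{-1/8}$. Carefully sort, at depth $j$, the sample together with the pivots of $\nu$ and the pivots delimiting its cell.
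\item For each child $\mu$, consider the sampled elements that this sort places in the cell of $\mu$. If there are at least $h_{j+1}r_{j+1}-1$ of them, \emph{designate} that many, choosing the smallest labels. Every $h_{j+1}$th designated element in sorted order becomes a pivot of $\mu$. Otherwise $\mu$ is \emph{starved}, and a pivot of $\nu$ that delimits $\mu$ stands in for all its pivots. Any two consecutive grandchildren of $\nu$ are now separated by a pivot.
\item For each unsampled $u\in A_\nu$, divide the weight of each child equally among its children. Repeat the following while all weights are below $\epsilon_j$, at most $h_j^2$ times. Choose the boundary between grandchildren for which the total weight on the left is closest to $1/2$, and query $u$ against its pivot. Multiply the weights on the side indicated by the answer by $1-\hp$, multiply the others by $\hp$, and normalize.
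\item If some grandchild now has weight at least $\epsilon_j$, let $\mu$ be the parent of the leftmost such grandchild. Unless $\mu$ is starved, put $u$ in $A_\mu$, restrict its weights to the children of $\mu$, and normalize.
\end{enumerate}
Assign each element to the deepest node that it reached, with the initially sorted elements assigned to the root. The output $\sigma$ lists the elements by node, in depth-first order. For every node $\nu$ other than the root, the elements of $A_\nu$ occupy consecutive positions of $\sigma$.

\begin{lemma}\label{lem:rough}
The number $M_1$ of queries made by this procedure satisfies $\E[(M_1-\frac{n\log n}{I})^+]=O(n)$. There is a constant $c_1>0$ such that, for every $b\ge1$, the expected number of adjacent pairs whose members are more than $b$ positions apart in $\sigma$ is $O(nb^{-c_1})$.
\end{lemma}
The proof is in Appendix~\ref{app:rough}.

\subsection{Achievability: Repairing a Rough Order}
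In this phase all tallies start from zero. The \emph{$k$-verdict} on a pair is the order favored by its answers at the first time that one order leads by $k$. To obtain a verdict, the code queries the pair until that time, unless it has already passed. Answers are kept, so work on a pair is never repeated.

Let $b_0=1$ and $b_i=2^{2^i}$ for $1\le i\le m$, where $m$ is the largest index with $b_m\le n^{1/3}$, and let $b_{m+1}=n$. Cut $\sigma$ into \emph{$i$-chunks} of $b_i$ consecutive positions, the last of which may be shorter. These partitions are nested. For a constant $C_0\ge1$, set
\[
k_i=k_i'=\Big\lceil\frac{3\log b_i}{\log\hl}\Big\rceil\quad(1\le i\le m),\qquad
k_{m+1}=k^*\triangleq\Big\lceil\frac{\log(4C_0n/\delta)}{\log\hl}\Big\rceil,\qquad k'_{m+1}=3k^*.
\]
Note that $k_i\le k^*$ for all $i$. Round $i=1,\dots,m+1$ starts with one list for each $(i-1)$-chunk and produces one list for each $i$-chunk.
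\begin{enumerate}[leftmargin=*]
\item \emph{Check.} Obtain the $k_i$-verdict on every two consecutive entries of each list. If any verdict contradicts the list, split that list into singletons.
\item \emph{Merge.} Combine the lists within each $i$-chunk, using $k_i'$-verdicts as comparisons. Keep the lists in a binary heap ordered by their first entries. In each iteration, remove the top list. If the heap is now empty, output that list. Otherwise, let $y$ be the first entry of the new top list. Locate $y$ by binary search among the entries of the removed list after its first, output the entries before that location, and return the rest to the heap.
\end{enumerate}
Each iteration outputs at least one element and uses $O(\log b_i)$ verdicts. The list produced by round $m+1$ is $\hat\Pi$.

\begin{lemma}\label{lem:repair}
For suitable constants $c_0<1/3$ and $C_0$, and for $2^{-n^{c_0}}\le\delta\le1/2$, we have $\P(\hat\Pi\ne\Pi)\le\delta/2$. The number $M_2$ of queries made in this phase satisfies $\E[(M_2-\frac nD\log\frac n\delta)^+]=O(n)$.
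\end{lemma}
The proof is in Appendix~\ref{app:repair}.

\subsection{Achievability: Variable-length and Fixed-length Codes}
\begin{proof}[Proof of Theorem~\ref{thm:ach}]
We have $M=n+M_1+M_2$, and Lemmas~\ref{lem:rough} and~\ref{lem:repair} apply when~\eqref{eq:est} holds. The probability that~\eqref{eq:est} fails is at most $2e^{-2n^{1/3}}\le\delta/2$. For every value of $\hp$, the rough sort makes $O(n\log^3n)$ queries, and the repair uses $O(n\log n)$ verdicts of expected cost $O(k^*)$ each. The failure of~\eqref{eq:est} therefore contributes $o(1)$ to the expectation.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:vl} and~\ref{thm:fl}]
If $\delta\le1/\log n$, then $\delta(L+\frac nD\log\frac1\delta)=O(n)$, and Theorem~\ref{thm:ach} gives the bound in Theorem~\ref{thm:vl}. If $\delta>1/\log n$, output an arbitrary order at once with probability $\delta-1/\log n$, and otherwise run the code with error probability $1/\log n$. The expected number of queries is at most
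\[
\Big(1-\delta+\frac1{\log n}\Big)\Big(L+\frac nD\log\log n+O(n)\Big),
\]
as required. For Theorem~\ref{thm:fl}, run the code with error probability $\delta/2$. By Markov's inequality, it makes more than $L+\frac nD\log\frac2\delta+O(n/\delta)$ queries with probability at most $\delta/2$. Truncate or pad it to that length.
\end{proof}

\section{Proof of Converse Results}\label{sec:conv}
Fix a code, and write $M=\Mfar+\Madj$ for its numbers of queries on far and on adjacent pairs. Define the event
\[
\mathcal G\triangleq\{\hat\Pi=\Pi,\ I\Mfar\le\log n!\},
\]
and write $\EG[X]=\E[X\mathbf 1_{\mathcal G}]$. The core of the converse is the following statement.

\begin{theorem}[Converse for far queries]\label{thm:far}
$\EG[\log n!-I\Mfar]=O(n)$.
\end{theorem}

\subsection{A Genie-Aided Bound}
A \emph{genie} knows $\Pi$ and sends \emph{hints} to an observer, at the start and just before answers. The code does not see the hints. The observer sees the queries, the answers, the hints, and all random choices of the code and the genie. Each hint takes finitely many values and is a function of $\Pi$ and of what the observer has seen. The observer knows when a hint is due, and assigns probabilities to its possible values beforehand. Let $\len$ be the sum, over all hints, of $-\log$ of the probability assigned to the value that was sent. The \emph{cost} of the genie is $\EG[\len]$. A queried pair is \emph{disclosed} if a hint states its true order before the first answer on it.

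\begin{lemma}\label{lem:genie}
Suppose that a genie discloses every queried adjacent pair, and let $F$ be the total number of pairs it discloses. Then
\[
\EG[\log n!-I\Mfar]+I\,\EG[F]\le\EG[\len]+O(n).
\]
\end{lemma}
The proof is in Appendix~\ref{app:genie}. Both terms on the left are nonnegative, and we use the lemma in two ways. A genie of cost $O(n)$ proves Theorem~\ref{thm:far}. A more expensive genie shows that pairs which are cheap to disclose cannot be numerous.

\subsection{Converse: Far Queries}
\begin{definition}
Let $d\ge2$ and $\ell=\lceil\log d\rceil$. A genie is a \emph{$d$-marker} if it lets the observer classify each pair as marked or unmarked, before the first answer on it, in such a way that
\begin{enumerate}
\item every queried pair of span at most $2^{\ell^6+1}$ is marked, and
\item $\EG[\text{number of marked pairs}]\le nd$.
\end{enumerate}
\end{definition}

We extend markers by \emph{guessed hints}. Such a hint takes at most $2^{O(\ell)}$ values. The observer gives probability $1-d^{-2}$ to a guess and spreads the rest evenly over the other values. A right guess then adds $O(d^{-2})$ to $\len$, and a wrong guess adds $O(\ell)$. Hence $O(1)$ guessed hints per marked pair cost
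\begin{equation}\label{eq:guess}
O(n/d)+O(\ell)\,\EG[\text{number of wrong guesses}].
\end{equation}
For example, the genie can state whether each marked pair is adjacent, and its order if it is, with the guess ``far''. There are fewer than $n$ wrong guesses, so
\begin{equation}\label{eq:adj}
\text{a $d$-marker can disclose all queried adjacent pairs at additional cost $O(n\ell)$.}
\end{equation}

Marking every pair gives a $(1+\frac{\log n}{I})$-marker of cost zero. By~\eqref{eq:adj} and Lemma~\ref{lem:genie}, this already proves Theorem~\ref{thm:far} with $O(n\log\log n)$ in place of $O(n)$. The next lemma removes the loss.

\begin{lemma}\label{lem:marker}
There are constants $d_*$ and $C_1$ with the following property. If $d_*\le d\le1+\frac{\log n}{I}$ and there is a $d$-marker of cost at most $n$, then there is an $\ell^7$-marker whose cost is larger by at most $C_1n/\ell$.
\end{lemma}
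The proof is in Appendix~\ref{app:marker}.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Increase $d_*$ so that $2C_1\le\log d_*$ and $\lceil\log\ell^7\rceil\le\ell/2$ whenever $d\ge d_*$. Start from the marker that marks every pair, and apply Lemma~\ref{lem:marker} as long as $d\ge d_*$. Each application at least halves $\ell$. The accumulated cost therefore never exceeds $2C_1n/\log d_*\le n$, and the lemma remains applicable. We end with a $d$-marker of cost at most $n$ with $d<d_*$. Now apply~\eqref{eq:adj} and Lemma~\ref{lem:genie}.
\end{proof}

\subsection{Converse: Variable-length and Fixed-length Codes}
\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $S_i$ be the final tally of the pair with ranks $i$ and $i+1$. Exchanging these two elements changes the true answer on that pair only. When $\hat\Pi=\Pi$, the exchanged order therefore has posterior probability $\rho\lambda^{-S_i}$, and so $\sum_i\lambda^{-S_i}\le(1-\rho)/\rho$. By Jensen's inequality,
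\[
\log\lambda\sum_{i=1}^{n-1}S_i\ \ge\ (n-1)\log\frac{(n-1)\rho}{1-\rho+\kappa}\ \ge\ n\log n+n\log\frac{\rho}{1-\rho+\kappa}-O(n),
\]
where the last step uses $\log\frac{\rho}{1-\rho+\kappa}\le\log\frac1\kappa\le n$. The same bound shows that $M<f_\kappa(\rho)$ implies $M=O(n^2)$. In that case (F2) gives $\sum_iS_i\le(1-2p)\Madj+\Xi$, for a random variable $\Xi\ge0$ with $\E[\Xi]=O(n)$. Since $\log n!=n\log n-O(n)$, we obtain
\[
\mathbf 1\{\hat\Pi=\Pi\}\,(f_\kappa(\rho)-M)^+\le\mathbf 1_{\mathcal G}\Big(\frac{\log n!}{I}-\Mfar\Big)+\frac{\Xi}{1-2p}+O(n).
\]
The right side has expectation $O(n)$ by Theorem~\ref{thm:far}. Conditioning on the answers and the code's random choices replaces the indicator on the left by $\rho$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:vl} and~\ref{thm:fl}]
We have $\E[\rho]\ge1-\delta$. For a fixed-length code, take $\kappa=1$. Since $\rho\log(\rho/2)\ge-2$, Theorem~\ref{thm:conv} gives $\E[\rho](L-M)\le O(n)$. This is the lower bound in Theorem~\ref{thm:fl}.

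For a variable-length code with $\delta\le1/\log n$, take $\kappa=\delta$. Theorem~\ref{thm:conv} and the log-sum inequality give
\[
\E[M]\ge\E[\rho f_\delta(\rho)]-O(n)\ge(1-\delta)\Big(L+\frac nD\log\frac{1-\delta}{2\delta}\Big)-O(n),
\]
as required.

For $\delta>1/\log n$, take $\kappa=1/\log n$ and let $\theta=\min\{1,2\rho\}$. Then $M\ge\theta f_\kappa(\rho)-2\rho(f_\kappa(\rho)-M)^+$, so it suffices to show that
\begin{equation}\label{eq:theta}
\theta f_\kappa(\rho)\ge\rho\Big(L+\frac nD\log\log n\Big)-O(n).
\end{equation}
If $\rho<1/2$, the left side is at least $2\rho L-O(n)$, and $L\ge\frac nD\log\log n$. If $\rho\ge1/2$, put $x=(1-\rho)\log n+1$, so that $1-\rho+\kappa=x/\log n$. Using $L\ge\frac nD\log n$ and $\log x\le x$, we get
\[
f_\kappa(\rho)-\rho L\ge\frac nD\big((x-1)+\log\rho+\log\log n-\log x\big)\ge\frac nD(\log\log n-2).
\]
This proves~\eqref{eq:theta}.
\end{proof}

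\section{Concluding Remarks}\label{sec:conclusion}
We have determined the query complexity of noisy sorting up to an additive $O(n)$, and shown that this accuracy can be reached without knowing $p$. Several questions remain. We do not identify the linear term, and our constants are not uniform as $p$ approaches $0$ or $1/2$. For fixed-length codes with vanishing $\delta$, our bounds differ by more than $O(n)$, because the upper bound uses Markov's inequality. Finally, it would be interesting to know whether a similar expansion holds when the noise level varies from pair to pair.

\appendices

\section{Proof of Lemma~\ref{lem:rough}}\label{app:rough}
Call a node \emph{sound} if it received pivots of its own, rather than stand-ins, and if the initial sort and the sorts at its proper ancestors were all correct. The pivots of a sound node lie in its cell in increasing order. The cells of two sound nodes of the same depth are separated by a pivot.

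An element is \emph{on track at depth $j$} if it belongs to $A_\nu$ for a sound node $\nu$ of depth $j$ and lies in the cell of $\nu$. It is then on track at all smaller depths as well. A \emph{group at depth $j$} consists of the elements that are on track at depth $j$ and lie in the cell of one node of depth $j+1$. We first prove that
\begin{equation}\label{eq:track}
\E[\text{number of elements not on track at depth }j+1]=O(n\,n_j^{-c}),\qquad 0\le j<J.
\end{equation}
The expected number of elements not on track at depth $0$ is $O(\sqrt n\log n)$. Suppose that $u\in A_\nu$ is on track at depth $j$ but not at depth $j+1$. Then one of the following occurs, and we count $u$ under the first that applies:
\begin{enumerate}[label=(\alph*)]
\item $\nu$ is overloaded;
\item $u$ is sampled;
\item the group of $u$ has fewer than $h_{j+1}r_{j+1}-1$ sampled members;
\item the sort at $\nu$ is incorrect;
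\item the search of $u$ ends with all weights below $\epsilon_j$;
\item the search selects a child whose cell does not contain $u$.
\end{enumerate}
By~\eqref{eq:sums}, it suffices to show that each case affects $O(n\,n_j^{-c})$ elements in expectation. This is trivial when $n_j$ is bounded, so in Steps 2 and 3 we take $n_j$ to be large.

\emph{Step 1: Exchangeability.} Consider the moment before depth $j$ is processed. The members of a group have not taken part in any sort. They have been compared only with pivots, none of which lies between two members of the group. Permuting the ranks within a group therefore changes neither a true answer given so far nor the groups. Hence, given the history, the groups, and the set of ranks of each group, the order within each group is uniform.

Suppose that none of (a)--(c) occurs for $u$, and write $h=h_{j+1}$ and $r=r_{j+1}$. Consider the $hr-1$ sampled members of its group with the smallest labels. They are chosen independently of the order within the group, and they are the designated elements if the sort is correct. Every $h$th of them, in the true order, cuts the cell into $r$ parts. Call the index of the part that contains $u$ its \emph{digit} $\xi_{j+2}$. Conditionally, this digit is uniform, and two unsampled members of the group have the same digit with probability
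\[
\frac{h+1}{hr+1}\le\frac{1+1/h}{r}.
\]
The initial sample defines a digit $\xi_1$ with the same properties, for $h=h_0$ and $r=r_0$.

\emph{Step 2: Cases (a)--(d).} Let $W_j$ be the expected number of ordered pairs of distinct elements in a common group at depth $j$. By Step 1,
\[
W_0\le n^2\,\frac{1+1/h_0}{r_0},\qquad W_{j+1}\le W_j\,\frac{1+1/h_{j+1}}{r_{j+1}},
\]
so $W_j=O(n\,n_{j+1})$ by~\eqref{eq:sums}. Let $a_\nu$ be the number of on-track elements in $A_\nu$. For $j\ge1$, summing over the nodes of depth $j$ gives $\E\sum_\nu a_\nu^2\le n+W_{j-1}=O(n\,n_j)$. At most $n/n_j^2$ of these nodes are overloaded, and the root never is. By the Cauchy--Schwarz inequality, case (a) affects $O(n/\sqrt{n_j})$ elements in expectation.

Cases (b) and (d) have probabilities at most $n_j^{-1/8}$ and $O(1/n_j)$. For (c), there are at most $n/n_{j+1}\le n/\sqrt{n_j}$ groups, so the groups with fewer than $n_j^{7/16}$ members contain at most $n\,n_j^{-1/16}$ elements in total. Any other group has at least $n_j^{5/16}$ sampled members in expectation and needs only $O(h_jn_j^{1/4})$. By Chebyshev's inequality, it falls short with probability $O(n_j^{-5/16})$.

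\emph{Step 3: Cases (e) and (f).} Fix $u$, and draw any of its digits that are undefined independently and uniformly. By Step 1, the digits describe a uniformly random path down the tree. Define the \emph{ideal search} to run steps 4 and 5 of the procedure at successive depths, with no starved nodes. A query at a boundary returns the side on which the path lies, flipped with probability $p$. The ideal search stops if it finds no weight of at least $\epsilon_j$, or if it selects a child off the path.

While $u$ is on track and none of (a)--(d) occurs, its true answers are those prescribed by the path. This includes the answers at stand-in pivots, which belong to children that do not contain $u$. Each digit is independent of the earlier digits and of the earlier noise in the search of $u$, so the real and ideal searches can be coupled to agree during this time. It thus suffices to bound the probabilities of (e) and (f) in the ideal search.

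The ideal search makes $O(\log^2n)$ queries. By~\eqref{eq:est}, changing its flip probability to $\hp$ changes the probability of any event by at most a constant factor, so we make this change. Condition on the answers received before depth $j$, and on the search having correctly reached $\nu$. During step 4, $w$ is then the posterior distribution of the grandchild on the path.

At each query, the weight on the left is within $\epsilon_j/2$ of $1/2$. The probability $P(y)$ of the answer $y$, which is also the normalizing constant, therefore satisfies
\begin{equation}\label{eq:bal}
|P(y)-\tfrac12|\le(\tfrac12-\hp)\,\epsilon_j .
\end{equation}
Let $\Gamma$ be a set of grandchildren that lies on one side of the queried boundary, and let $P_\Gamma(y)\in\{\hp,1-\hp\}$ be the probability of $y$ given that side. The updated weights $w'$ satisfy $w'(\Gamma)=w(\Gamma)P_\Gamma(y)/P(y)$. By~\eqref{eq:bal}, $P$ and $P_\Gamma$ are bounded away from each other, so there is a constant $\gamma<1$ with
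\begin{equation}\label{eq:contract}
\E\sqrt{w'(\Gamma)}=\sqrt{w(\Gamma)}\sum_y\sqrt{P(y)P_\Gamma(y)}\le\gamma\sqrt{w(\Gamma)} .
\end{equation}
For an arbitrary set $\Gamma$, the same inequality holds with $1$ in place of $\gamma$, by concavity.

For (e), sum~\eqref{eq:contract} over single grandchildren $g$. Since $1\le\sum_g\sqrt{w(g)}\le\sqrt{n_j}$, the search makes $h_j^2$ queries with probability at most $\sqrt{n_j}\,\gamma^{h_j^2}$.

For (f), note that the children of any child $\mu$ start with equal weights. Their ratios change only at queries inside $\mu$, and by a factor of at most $\hl$ each time. Selecting $\mu$ therefore requires at least
\[
N\triangleq\frac{\log(\epsilon_jr_{j+1})}{\log\hl}\ge c\,h_j
\]
queries inside $\mu$. Fix $t\le h_j^2$, and suppose that the $t$th query is inside a child $\mu$. Let $\Gamma$ be the set of grandchildren to the left of $\mu$, and let $N'$ count the queries inside $\mu$ from time $t$ on. By~\eqref{eq:contract}, $\gamma^{-N'}\sqrt{w(\Gamma)}$ is a supermartingale that starts at a value of at most $1$. Evaluating it at the end of the search gives
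\[
\P(\text{the path meets }\Gamma,\ N'\ge N)=\E\big[w(\Gamma)\mathbf 1\{N'\ge N\}\big]\le\gamma^N .
\]
The same holds on the right of $\mu$. Summing over $t$ bounds the probability of (f) by $2h_j^2\gamma^N=O(n_j^{-c})$. This proves~\eqref{eq:track}.

\emph{Step 4: Positions in $\sigma$.} We may assume $2^{32}\le b<n$, as the claim is otherwise trivial. Let $j$ be the smallest index with $n_j^2\le b$. Then $j\ge1$ and $n_j\ge\sqrt{n_{j-1}}>b^{1/4}\ge256$, so $j<J$. Suppose that both members of an adjacent pair are on track at depth $j+1$. No pivot lies between them, so they belong to the same set $A_\nu$ at depth $j$, and $\nu$ is not overloaded. They are therefore fewer than $n_j^2\le b$ positions apart. Each element is in at most two adjacent pairs, so~\eqref{eq:track} gives the second claim of the lemma.

\emph{Step 5: Number of queries.} The sorts at depth $j$ involve $O(n\,n_j^{-1/8})$ elements in expectation, so by~\eqref{eq:sums} all sorts together use $O(n)$ queries in expectation. Call a search query at depth $j$ \emph{regular} if its element is on track at depth $j$ and none of (a)--(d) occurs for it. An element that makes any other search query at depth $j$ is not on track at depth $j+1$. By~\eqref{eq:track}, the expected number of such queries is $\sum_jO(h_j^2\,n\,n_j^{-c})=O(n)$.

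For an element making regular queries, consider the nodes that currently carry its weights, and let $g$ be the one whose cell contains it. Put
\[
\Phi=\log\big(w(g)\cdot\text{number of tree nodes at the depth of }g\big).
\]
Then $\Phi$ starts at $0$ and never exceeds $\log n$. It is unchanged when the weights are divided among children, and it does not decrease when they are restricted to the correct child. Let $\varphi(0)=\log(2(1-\hp))$ and $\varphi(1)=\log(2\hp)$. By~\eqref{eq:bal}, a regular query at time $t$ and depth $j$ increases $\Phi$ by at least $\varphi(Z_t)-\log(1+\epsilon_j)$. Summing over the elements gives
\[
\sum_{t\text{ regular}}\varphi(Z_t)\le n\log n+n\sum_{j<J}h_j^2\log(1+\epsilon_j)=n\log n+O(n).
\]
Now $\E[\varphi(Z_1)]=I-O(n^{-1/3})$, and the number $M_{\mathrm{reg}}$ of regular queries is always $O(n\log^2n)$. Whether a query is regular is determined by $\Pi$ and the past, so (F2) yields $\E[(IM_{\mathrm{reg}}-n\log n)^+]=O(n)$. This proves the first claim. \qed

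\section{Proof of Lemma~\ref{lem:repair}}\label{app:repair}
Give each pair its own infinite sequence of noise bits, independent of $\sigma$, so that all verdicts are defined whether or not they are requested. For $k\le3k^*=O(n^{c_0})$, the bound~\eqref{eq:est} gives $\lambda^{-k}\le2\hl^{-k}$. By (F1), a $k$-verdict is then wrong with probability at most $2\hl^{-k}$. Given the past, a request for it costs $O(k)$ queries in expectation.

\emph{Step 1: Runs.} A \emph{run} of a set of elements is a maximal subset with consecutive ranks. Let $V_i$ be the total number of runs of all $i$-chunks. It equals one plus the number of adjacent pairs that are split between two $i$-chunks. The members of such a pair are more than $\sqrt{b_i}$ positions apart, or else one of them is among the last $\sqrt{b_i}$ positions of a chunk. By Lemma~\ref{lem:rough}, there is a constant $c_2\in(0,1/2]$ with
\[
\E[V_i]=O(nb_i^{-c_2}),\qquad 0\le i\le m.
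\]

\emph{Step 2: Faults.} For $i\ge1$, call an $i$-chunk \emph{faulty} if some pair in it has a wrong $k_i'$-verdict. Since $\hl^{k_i'}\ge b_i^3$, this has probability $O(1/b_i)$. For $i\le m$, a chunk that is not faulty leaves round $i$ sorted. Indeed, the check splits every unsorted list, and the merge is then exact.

Call a list that enters round $i$ \emph{broken} if it is unsorted or fails its check. It is unsorted with probability $O(1/b_{i-1})$. It is sorted and fails with probability at most $2b_{i-1}\hl^{-k_i}=O(1/b_{i-1})$. So the expected number of elements in broken lists or in faulty $i$-chunks is $O(n/b_{i-1})$.

\emph{Step 3: Number of queries.} Call a request for a verdict \emph{charged} unless it is a check of an adjacent pair. Checking a sorted list makes fewer charged requests than the list has runs, and checking any list makes fewer requests than it has elements.

Consider the merge in a chunk that is not faulty. When a sorted list is removed from the heap, $y$ is larger than its first entry and does not belong to it. So $y$ is larger than the whole first run, and the iteration outputs one or more complete runs. Every other iteration outputs at least one element. Hence the number of iterations in round $i$ is at most $V_{i-1}$ plus the number of elements in broken lists or faulty $i$-chunks. Building the heaps costs no more, up to a constant factor, since each list needs at least one iteration. The expected number of charged requests in round $i$ is therefore
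\begin{equation}\label{eq:charged}
O\big(n\,b_{i-1}^{-c_2}\log b_i\big).
\end{equation}
These bounds sum to $O(n)$. So the expected number of distinct pairs queried in this phase is at most $C_0n$ for a constant $C_0$. The derivation of~\eqref{eq:charged} used only $\hl^{k^*}\ge n$ and $k^*=o(n^{1/3})$, so this constant can be fixed before $k^*$ is chosen.

Take $c_0=c_2/7$. Since $b_m>n^{1/6}$, the expected number of queries spent on charged requests is
\[
\sum_{i\le m}O\big(n\,b_{i-1}^{-c_2}\log^2b_i\big)+O\big(n^{1-c_2/6}\,k^*\log n\big)=O(n).
\]
All checks use levels of at most $k^*$, so every query in an uncharged request is made before the tally of its pair first reaches $+k^*$. The number of these queries is thus at most a sum of $n-1$ independent hitting times. By (F1) and~\eqref{eq:est}, each has variance $O(k^*)$ and mean
\[
\frac{k^*}{1-2p}=\frac{\log(n/\delta)}{D}+O(1).
\]
Their sum has standard deviation $O(\sqrt{nk^*})=O(n)$, which proves the bound on $M_2$.

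\emph{Step 4: Error probability.} When a pair is first queried in this phase, its noise sequence is independent of the past. So the probability that the tally of some queried pair ever reaches $-k^*$ is at most $C_0n\cdot2\hl^{-k^*}\le\delta/2$. Outside this event, all verdicts used in round $m+1$ are correct. The lists that remain after its check are then sorted, and its merge outputs $\Pi$. \qed

\section{Proof of Lemma~\ref{lem:genie}}\label{app:genie}
Fix the random choices of the code and the genie. A \emph{record} is the complete sequence of hints and answers. Define a measure $Q$ on records as follows. Hints are drawn from the observer's distributions. Answers on a disclosed pair follow the stated order and are flipped with probability $p$. All other answers are fair coins. The observer's rules are extended arbitrarily to histories that cannot really occur. The total mass of $Q$ is at most $1$.

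Let $P_\pi$ be the true law of the record when $\Pi=\pi$. Let $\mathcal U$ be the set of times at which undisclosed pairs are queried, and let $\varphi(0)=\log(2(1-p))$ and $\varphi(1)=\log(2p)$, so that $\E[\varphi(Z_1)]=I$. The hints are deterministic under $P_\Pi$, so the actual record satisfies
\[
\log\frac{P_\Pi}{Q}=\len+\sum_{t\in\mathcal U}\varphi(Z_t).
\]
Put $\Lambda=\mathbf 1\{\hat\Pi=\Pi\}\,n!\,Q/P_\Pi$. Each record determines one output, so $\E[\Lambda]\le\sum_\pi Q(\hat\Pi=\pi)\le1$. Averaging over the random choices, we get $\EG[\log\Lambda]\le\E[\log(1+\Lambda)]\le1$. That is,
\[
\EG[\log n!]\le\EG[\len]+\EG\Big[\sum_{t\in\mathcal U}\varphi(Z_t)\Big]+1 .
\]
On $\mathcal G$ we have $|\mathcal U|\le\Mfar\le\log n!/I$. By (F2), the middle term on the right is at most $I\,\EG[|\mathcal U|]+O(\sqrt{n\log n})$. Finally, at least $F-n$ of the disclosed pairs are far, so $|\mathcal U|\le\Mfar-F+n$. \qed

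\section{Proof of Lemma~\ref{lem:marker}}\label{app:marker}
We take $d_*$ large. No constant below depends on $d$. Set
\[
b=2^{\ell^6},\qquad K=\ell^3,\qquad \Delta=2^{2\ell},\qquad q=2^{4\ell}.
\]
Since $\ell=O(\log\log n)$, we have $b\le n$. Partition the ranks into intervals with sizes in $[b,2b)$, called \emph{blocks}. The given marker marks every queried pair that lies within a block. The \emph{neighbors} of an element are the elements with which it forms marked pairs, in order of appearance.

Give each block an independent uniform \emph{color} from a set of $q$ colors, and give each element the color of its block. Declare each element a \emph{seed} independently with probability $\ell^{-2}$. These choices are independent of $\Pi$, of the run, and of the given marker. The observer knows which elements are seeds, but learns the colors of elements only from hints.

Steps 1 and 2 use an auxiliary genie $\mathsf A$. It runs the given marker, discloses the adjacent pairs as in~\eqref{eq:adj}, and announces the colors of all elements at the start. Its cost is $O(n\ell)$. It serves only to prove two estimates and is not part of the new marker.

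\emph{Step 1: Few pairs lie within a block.} Extend $\mathsf A$ as follows. At the start, announce the position of each element within its block, at cost $n(\ell^6+1)$. For each marked pair, state whether it lies within a block, with the guess ``yes'' exactly when the colors agree. If it does, disclose it. The disclosure is free, because the positions determine the order. A guess is wrong only when two different blocks have the same color, so $\EG[\text{number of wrong guesses}]\le nd/q$. By~\eqref{eq:guess} and Lemma~\ref{lem:genie},
\begin{equation}\label{eq:inblock}
\EG[\text{number of queried pairs within a block}]=O(n\ell^6).
\end{equation}

\emph{Step 2: Few elements have many neighbors of one foreign color.} For $s\ge1$, let $\alpha_s$ be the $\EG$-expectation of the number of pairs $(u,\chi)$ such that $\chi$ is not the color of $u$ and at least $s$ of the first $\Delta$ neighbors of $u$ have color $\chi$. The sequence $\alpha_s$ is nonincreasing. Put $B_s=\sum_{i>s}\alpha_i$, so that $B_0\le2nd$.

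Fix $s\ge1$ and extend $\mathsf A$ in a different way. Suppose that $u$ acquires, among its first $\Delta$ neighbors, its $i$th neighbor of a color $\chi$ other than its own, where $i\ge s$. Then the genie discloses this pair. For $i=s$ it uses one bit, at total cost $\alpha_s$. For $i>s$ it uses a guessed hint, the guess being that the new neighbor lies on the same side of $u$ as the $s$th one. Two elements of a block that does not contain $u$ lie on the same side of $u$. A wrong guess therefore requires two of the first $\Delta$ neighbors of $u$ to lie in different blocks of the same color. The expected number of wrong guesses is at most $n\Delta^2/q=n$.

Each disclosed pair is counted from at most two endpoints, so $\EG[F]\ge B_s/2$. Lemma~\ref{lem:genie} gives
\[
\frac I2B_s\le O(n\ell)+\alpha_s=O(n\ell)+B_{s-1}-B_s .
\]
By induction, $B_s\le(1+I/2)^{-s}\,2nd+O(n\ell)$. In particular $B_{\ell^2}=O(n\ell)$, and monotonicity gives
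\begin{equation}\label{eq:crowd}
\alpha_K\le\frac{B_{\ell^2}}{K-\ell^2}=O(n/\ell^2).
\end{equation}

\emph{Step 3: Close comparisons come late.} Call $u$ \emph{early} if it is queried against an element of its own block, at span at most $d$, at a time when it has fewer than $K$ seed neighbors in its block. We claim that
\begin{equation}\label{eq:early}
\P(u\text{ is early})\le d^{-2}.
\end{equation}
Let $s=\lfloor\ell^6/2\rfloor$. Condition on the code's random choices, the noise sequence, the relative order of all elements other than $u$, and the block of $u$. This fixes the other members of that block. It also fixes the true answer to every query except those between $u$ and these members. The rank of $u$ remains uniform over at least $b$ values.

The $i$th distinct member of the block to be compared with $u$ is determined by the sides of $u$ on which the previous $i-1$ lie. So, over all possible ranks of $u$, fewer than $2^s$ elements can appear among the first $s$. Each of them is within span $d$ of $u$ for at most $2d$ ranks of $u$. Hence the probability that one of the first $s$ is within span $d$ of $u$ is at most $2d\cdot2^s/b$.

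If this does not happen and $u$ is early, then $u$ has at least $s$ neighbors in its block, and fewer than $K=\ell^3$ of the first $s$ are seeds. The seeds are independent of the run, and $s\ell^{-2}\ge\ell^4/3$. By the Chernoff bound, this has probability at most $e^{-c\ell^4}$. For large $\ell$, the two bounds add up to at most $d^{-2}$, which proves~\eqref{eq:early}.

\emph{Step 4: The new marker.} Run the given marker, and add three kinds of hints.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item At the start, announce the colors of the seeds.
\item The first time that an element $u$ has $K$ seed neighbors of one color $\chi$, announce the color of $u$, with the guess $\chi$. From then on, $u$ is \emph{identified}.
\item For each pair marked by the given marker, state whether it is \emph{newly marked}. It is newly marked if its span is at most $d$, or if both members are identified and lie in the same block. The guess is ``yes'' exactly when both members are identified and have the same color.
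\end{enumerate}
The hints in (i) cost at most $n\ell^{-2}\log q=4n/\ell$. A wrong guess in (ii) means that $u$ has more than $\Delta$ neighbors or that $(u,\chi)$ is counted in $\alpha_K$. By~\eqref{eq:crowd}, the $\EG$-expectation of the number of these wrong guesses is at most $2nd/\Delta+\alpha_K=O(n/\ell^2)$.

A wrong guess in (iii) arises in one of three ways.
\begin{itemize}
\item The pair joins two different blocks of the same color. The $\EG$-expectation of the number of such pairs is at most $nd/q$.
\item The pair has span at most $d$ and crosses a block boundary. There are at most $d^2n/b$ such pairs.
\item The pair has span at most $d$, lies within a block, and has an unidentified member. That member is early. By~\eqref{eq:early}, the expected number of such pairs is at most $2d\cdot nd^{-2}$.
\end{itemize}
These three bounds add up to $O(n/d)$. By~\eqref{eq:guess}, the total additional cost is $O(n/\ell)$.

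It remains to check that the new marks define an $\ell^7$-marker. Every queried pair of span at most $d$ is marked by the given marker and hence is newly marked, and $d\ge2^{\lceil\log\ell^7\rceil^6+1}$ for large $\ell$. Each newly marked pair lies within a block or is one of the at most $d^2n/b$ crossing pairs. By~\eqref{eq:inblock}, the $\EG$-expectation of their number is $O(n\ell^6)$, which is at most $n\ell^7$ for large $\ell$. \qed

\end{document}
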